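\documentclass[10pt,a4paper]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\Hst}{H^{\mathrm{st}}}
\newcommand{\oJ}{\overline{J}}

\title[Derivations and stable equivalence of Morita type]{Derivations modulo commutators and stable equivalence of Morita type for some tame symmetric algebras}
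\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E40, 16G10, 16D90, 16W25}
\keywords{stable equivalence of Morita type; algebras of dihedral, semi-dihedral and quaternion type; derivation; commutator quotient.}

\begin{document}

\begin{abstract}
We give a short proof of Taillefer's results separating algebras of dihedral, semi-dihedral and quaternion type up to stable equivalence of Morita type, among them the last step of the classification in dihedral type. Instead of computing the first Hochschild cohomology group and its bracket, we let derivations act on the algebra modulo commutators.
\end{abstract}

\maketitle

\section*{Introduction}

Tame blocks of finite groups belong to three classes of symmetric algebras, of dihedral, semi-dihedral and quaternion type. Erdmann listed these algebras by quiver and relations \cite{E}, Holm studied their derived equivalence classes \cite{Ho}, and Zhou and Zimmermann carried most of his classification over to stable equivalences of Morita type \cite{ZZ}. The questions they left open mainly concern scalars that deform the socle relations. Taillefer \cite{T} answered the last of them in dihedral type, and several of the others. For each family she constructs the first terms of a minimal bimodule resolution and determines $\HH^1$, in most cases with its table of brackets. She then compares dimensions, lower central series, nilradicals, Killing forms or spaces of generalised derivations.

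The purpose of this paper is to reach these results without computing $\HH^1$. A stable equivalence of Morita type respects the action of derivations on the stable part of $A/[A,A]$. In particular, it detects whether a derivation preserves the radical. Modulo commutators, a derivation satisfies $D(x^n)\equiv nx^{n-1}Dx$, and applying this rule to the socle gives the constraints we need. For example, if $x^2$ spans the socle of a local symmetric algebra of characteristic $2$, then $0=D(x^3)\equiv x^2Dx$, so $Dx$ lies in the radical. This remark and one explicit derivation settle the dihedral case. For the two semi-dihedral families with two simple modules, a single numerical criterion replaces the six cases of \cite[Theorem 4.10]{T}. One case of \cite[Theorem 1.1]{T}, a result quoted there as a consequence of \cite{Z}, turns out to be false, and we correct it in Theorem \ref{thm:Q2}.

The stable part of $A/[A,A]$ and its invariance are due to Liu, Zhou and Zimmermann \cite{LZZ}. The squaring map on it is K\"ulshammer's, and was applied to these algebras in \cite{HZ,ZZ,Z}. The comparison of derivations through a bimodule is the one underlying \cite{X} and \cite{L}. Much more general invariance theorems for Hochschild operations are proved in \cite{KLZ,BR,P}; in particular, Briggs and Rubio y Degrassi \cite{BR} treat $p$-th powers of derivations and test them on the present algebras. The little we need has a direct proof, which we include. Deformed loops are counted by a different method, using outer automorphism groups, in \cite{AZ}; see \cite{CLLX,LCLX} for recent work on stable equivalences in that setting. Our explicit derivations are, up to small modifications, among the cocycles found in \cite{T}.

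Section \ref{sec:results} presents the algebras and states the results, and Section \ref{sec:general} establishes the invariance. The dihedral, semi-dihedral and quaternion types are then treated in Sections \ref{sec:D}, \ref{sec:SD} and \ref{sec:Q}.

The field $K$ is algebraically closed. All algebras are finite-dimensional, basic and symmetric, and $J$ denotes the radical. Paths are composed from left to right. We write $A\sim B$ when $A$ and $B$ are stably equivalent of Morita type, and $\equiv$ for congruence modulo $[A,A]$.

\section{The algebras and the results}\label{sec:results}

\subsection{Presentations}

We take for granted only the standard description of the algebras given in this subsection. It comes from \cite{E,Ho2} and is recalled in \cite[\S1.1]{T}.

For the local algebras, $\car K=2$ and $k\geq2$. Put $x^*=y(xy)^{k-1}$, $y^*=x(yx)^{k-1}$ and $\omega=(xy)^k$. The algebra $L^k(a,b;c,d)$ has generators $x,y$ and relations
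\begin{equation}\label{eq:local}
x^2=ax^*+c\omega,\qquad y^2=by^*+d\omega,\qquad (xy)^k=(yx)^k,\qquad \omega x=\omega y=0.
\end{equation}
The three families are
\begin{gather*}
D(1\A)_2^k(d)=L^k(0,0;1,d),\qquad SD(1\A)_2^k(c,d)=L^k(1,0;c,d),\\
Q(1\A)_2^k(c,d)=L^k(1,1;c,d).
\end{gather*}
We allow $c=d=0$, which gives the algebras usually called $SD(1\A)_1^k$ and $Q(1\A)_1^k$. In all cases $x^2y=yx^2=xy^2=y^2x=0$. A basis consists of $1$, the alternating words of length less than $2k$, and $\omega$, which spans the socle. The basis words of length at least $n$ span $J^n$. Note that $\omega\not\equiv0$, since a symmetrising form vanishes on commutators but not on the socle.

For the algebras with two simple modules, the characteristic is arbitrary and $k,s\geq1$. The quiver has arrows $\alpha\colon1\to1$, $\beta\colon1\to2$, $\gamma\colon2\to1$ and $\eta\colon2\to2$. Put
\[
t=\alpha\beta\gamma,\quad \omega=t^k,\quad \alpha^*=(\beta\gamma\alpha)^{k-1}\beta\gamma,\quad \beta^*=(\gamma\alpha\beta)^{k-1}\gamma\alpha,\quad \gamma^*=t^{k-1}\alpha\beta .
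\]
The defining relations are
\begin{equation}\label{eq:two}
\alpha^2=a\alpha^*+c\omega,\qquad \gamma\beta=b\eta^{s-1},\qquad \beta\eta=b\gamma^*,\qquad \eta\gamma=b\beta^*,
\end{equation}
completed as follows.
\begin{itemize}
\item For $SD(2\B)_1^{k,s}(c)$, where $k+s\geq3$, take $(a,b)=(1,0)$ and add $t^k=(\beta\gamma\alpha)^k$ and $\eta^s=(\gamma\alpha\beta)^k$.
\item For $SD(2\B)_2^{k,s}(c)$, where $s\geq2$ and $k+s\geq4$, take $(a,b)=(0,1)$ and add $\beta\eta^2=\eta^2\gamma=0$.
\item For $Q(2\B)_1^{k,s}(a,c)$, where $s\geq3$, $a\neq0$, and $a\neq1$ if $k+s=4$, take $b=1$ and add $\alpha^2\beta=\gamma\alpha^2=0$.
\end{itemize}
In all three families $\alpha^2\beta=\gamma\alpha^2=0$, and the socle is spanned by $\omega=(\beta\gamma\alpha)^k$ and $\omega'=\eta^s=(\gamma\alpha\beta)^k$. A basis consists of $e_1,e_2,\omega,\omega'$, the paths of length $1,\dots,3k-1$ along the cycle $\alpha\beta\gamma$, and $\eta,\dots,\eta^{s-1}$. The centre has dimension $k+s+2$.

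\subsection{Dihedral type}

By \cite[Remarks 4.2 and 7.2]{ZZ}, the following result, which is \cite[Corollary 3.3]{T}, completes the classification in this type.

\begin{thm}\label{thm:D}
In characteristic $2$, we have $D(1\A)_2^k(0)\not\sim D(1\A)_2^k(1)$ for all $k\geq2$.
\end{thm}

\subsection{Semi-dihedral type}

The next two statements contain \cite[Theorems 4.1 and 4.10]{T}.

\begin{thm}\label{thm:SD1}
In characteristic $2$, if $SD(1\A)_2^k(c,d)\sim SD(1\A)_2^k(c',d')$, then $c=0\Leftrightarrow c'=0$ and $d=0\Leftrightarrow d'=0$.
\end{thm}

\begin{thm}\label{thm:SD2}
Suppose that $\{k,s\}=\{k',s'\}$.
\begin{enumerate}[(1)]
\item If $\car K=2$ and $SD(2\B)_i^{k,s}(c)\sim SD(2\B)_i^{k',s'}(c')$, where $i\in\{1,2\}$, then $c=0\Leftrightarrow c'=0$.
\item If $SD(2\B)_1^{k,s}(c)\sim SD(2\B)_2^{k',s'}(c')$, then
\[ 3ks\neq0\quad\text{and}\quad 4ks=3(k+s)\quad\text{in }K.\]
If moreover $\car K=2$, then $c=c'=0$.
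\end{enumerate}
\end{thm}

\begin{rmk}
Part (2) covers the six cases of \cite[Theorem 4.10(2)]{T}. In cases (i), (iii) and (iv) there, $3ks=0$ in $K$. In case (ii), $\car K=2$ and $(c,c')\neq(0,0)$. In case (v), $k+s=2ks\neq0$, which is incompatible with $4ks=3(k+s)$. Case (vi) requires two sets to differ, and they are built in the same way from $2ks/3$ and from $2ks-k-s$. These two scalars are equal when $4ks=3(k+s)$.
\end{rmk}

\subsection{Quaternion type}

The local result is \cite[Corollary 5.6]{T}.

\begin{thm}\label{thm:Q1}
In characteristic $2$, if $Q(1\A)_2^k(c,d)\sim Q(1\A)_2^k(c',d')$, then the pairs $(c,d)$ and $(c',d')$ have the same number of zero entries.
\end{thm}

\begin{thm}\label{thm:Q2}
Let $\car K=2$ and $c\neq0$. If $k\geq2$ or $s$ is odd, then $Q(2\B)_1^{k,s}(a,c)\not\sim Q(2\B)_1^{k,s}(a',0)$. If $k=1$ and $s$ is even, then $Q(2\B)_1^{k,s}(a,c)\cong Q(2\B)_1^{k,s}(a,0)$.
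\end{thm}

Thus \cite[Theorem 1.1]{T} holds except when $k=1$ and $s$ is even.

\section{General facts on derivations and the commutator quotient}\label{sec:general}

Let $H=H(A)=A/[A,A]$, and let $\oJ=J/[A,A]$. The centre $Z$ acts on $H$, and $H$ is dual to $Z$ as a $Z$-module because $A$ is symmetric. In characteristic $2$, the squaring map $F(h)=h^2$ is well defined and additive on $H$.

Every derivation $D$ acts on $H$, and rotating the terms of the Leibniz rule gives
\begin{equation}\label{eq:cyclic}
D(g_1\cdots g_n)\equiv\sum_{i}g_{i+1}\cdots g_n\,g_1\cdots g_{i-1}\,Dg_i,\qquad D(g^n)\equiv ng^{n-1}Dg .
\end{equation}
In particular, \emph{in characteristic $2$ derivations kill squares in $H$}. Inner derivations act as zero on $H$, so we may and do assume that derivations vanish on the vertex idempotents $e_i$.

Following \cite{LZZ}, let $\Hst\subseteq H$ consist of the classes that act with trace zero on every $Ae_i$. It contains $\oJ$. It also contains $D(H)$, since $Dh$ acts on $Ae_i$ as the commutator of $D$ and $h$. For the local algebras above, $\Hst=H$ because their dimension is even.

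\begin{prp}\label{prop:inv}
If $A\sim B$, there is a linear isomorphism $\Hst(A)\to\Hst(B)$ that maps $\oJ(A)$ onto $\oJ(B)$ and identifies
\begin{enumerate}[(a)]
\item the maps $F$ on $\oJ$, if $\car K=2$;
\item the sets of operators on $\Hst$ induced by derivations;
\item the sets of operators on $\oJ$ induced by central elements.
\end{enumerate}
\end{prp}

\begin{proof}
Let ${}_AM_B$ and ${}_BN_A$ be projective on each side, with $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ for projective bimodules $P$ and $Q$. Write $M_B=\bigoplus_j f_jB$, where the $f_j$ are vertex idempotents. Then $h\in A$ acts by a matrix $\rho(h)$ over $B$, and $\tr_M(h)=\tr\rho(h)$ defines a map $H(A)\to H(B)$. This is the usual transfer (see \cite{LZZ}): it is additive in $M$, it commutes with $F$, and $\tr_{M\otimes N}=\tr_N\tr_M$.

The space $\Hst(A)$ is the common kernel of the transfers along projective bimodules, since $Ae\otimes_K fB$ sends $h$ to $\tr_K(h|Ae)f$. As $M\otimes_B-$ preserves projective bimodules, $\tr_M$ maps $\Hst(A)$ to $\Hst(B)$, and $\tr_N$ is inverse to it there. If $h\in J$, then $\rho(h)$ is nilpotent, so its trace vanishes modulo $J(B)$. Hence $\oJ(A)$ and $\oJ(B)$ correspond, and (a) follows. By symmetry, it suffices to prove one inclusion in each of (b) and (c).

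On bimodules that are projective on each side, $M\otimes_B-$ is an exact functor inducing an equivalence of stable categories, with inverse $N\otimes_A-$. The enveloping algebras are selfinjective, so it induces a bijection $\HH^1(B)\to\Ext^1(M,M)$ and a surjection from $Z(B)$ onto the stable endomorphisms of the bimodule $M$.

(b) A derivation $D$ of $A$ defines a self-extension of $M$, by twisting the left action on $M\oplus M$. By the bijection above, it is equivalent to an extension obtained by twisting the right action with a derivation of $B$, say $-\tilde D$. An equivalence between the two is a linear map $\nabla\colon M\to M$ such that
\[ \nabla(hm)=h\nabla(m)+D(h)m,\qquad \nabla(mg)=\nabla(m)g+m\tilde D(g)\qquad(h\in A,\ g\in B).\]
Let $\tilde D$ act entrywise on $\bigoplus_jf_jB$. Then $G=\nabla-\tilde D$ is $B$-linear, and
\[ \rho(Dh)=[\nabla,\rho(h)]=\tilde D(\rho(h))+[G,\rho(h)].\]
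Taking traces gives $\tr_MD=\tilde D\tr_M$.

(c) Given $z\in Z(A)$, choose $\tilde z\in Z(B)$ such that $m\mapsto zm-m\tilde z$ factors as $\pi\iota$ through a free bimodule. Then $\tr_M(zh)-\tilde z\tr_M(h)$ is the trace of $h\iota\pi$ on that bimodule. This is a sum of terms $\tr_K(A\to A,\ m\mapsto hmh')\,g$ with $h'\in A$ and $g\in B$, and each of them vanishes when $h\in J$.
\end{proof}

Let $\Der_0\subseteq\Der A$ be the space of derivations that preserve $J$, or equivalently $\oJ$. Put $r(A)=\dim(\Der A/\Der_0)$. In characteristic $2$, the square of a derivation is a derivation, and we let $n(A)$ be the dimension of the subspace of $\Der A/\Der_0$ spanned by the $D$ with $D^2\in\Der_0$. Both numbers are determined by the action of derivations on $\Hst$ and by its subspace $\oJ$.

\begin{cor}\label{cor:inv}
If $A\sim B$, then $r(A)=r(B)$ and, in characteristic $2$, $n(A)=n(B)$.
\end{cor}

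To construct a derivation, we prescribe it on the arrows, extend it to paths by the Leibniz rule, and check that it respects the defining relations.

\section{Algebras of dihedral type}\label{sec:D}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $D$ be a derivation of $A=D(1\A)_2^k(d)$, and let $u$ be the constant term of $Dx$. Since $x^2=\omega$ and $x^3=0$,
\[ 0=D(x^3)\equiv x^2Dx=u\omega, \]
so $u=0$. If $d=1$, the same argument applies to $y$. Hence $r(A)=0$ in this case.

If $d=0$, put $Dx=(yx)^{k-1}$ and $Dy=1$. In $(xy)^k$ or $(yx)^k$, replacing an $x$ by $Dx$ gives a word of length greater than $2k$, and deleting an interior $y$ gives a word containing $x^2y$ or $yx^2$. So both words are sent to $y^*$. Moreover
\[ D(x^2)=y^*,\qquad D(y^2)=0,\qquad D(\omega x)=y^*x=0,\qquad D(\omega y)=y^*y+\omega=0 .\]
Thus $D$ is a derivation of $A$ that does not preserve $J$, and $r(A)>0$. Corollary \ref{cor:inv} concludes the proof.
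\end{proof}

\section{Algebras of semi-dihedral type}\label{sec:SD}

The lemmas of this section also apply in quaternion type, so we keep the parameters $a$ and $b$.

\subsection{Local algebras}

Let $A=L^k(a,b;c,d)$, and put $\kappa=1$ if $k=2$ and $\kappa=0$ otherwise. For a derivation $D$, write
\[ Dx\in u+\lambda x+\nu y+J^2,\qquad Dy\in v+\sigma x+\mu y+J^2 .\]
The map $D\mapsto(u,v)$ embeds $\Der A/\Der_0$ in $K^2$. Each statement below has a mirror image, obtained by exchanging $x,a,c$ with $y,b,d$.

\begin{lemma}\label{lem:constraints}
We have $\nu=\kappa av$ and $\sigma=\kappa bu$. If $c\neq0$ or $k=2$, then $a\lambda=cu$. If $d\neq0$ or $k=2$, then $b\mu=dv$.
\end{lemma}

\begin{proof}
Modulo $J^3$, the elements $D(x^2)$, $Dx^*$ and $D\omega$ are equal to $\nu(xy+yx)$, $\kappa v(xy+yx)$ and $0$. So the first relation in \eqref{eq:local} gives $\nu=\kappa av$.

A rotation of $x^*$ contains $y^2x$, so $x^*\equiv0$ and $x^2\equiv c\omega$. If $c\neq0$ or $k=2$, then $\omega$ is congruent to a square, and therefore $D\omega\equiv0$. As $x^3=a\omega$, we obtain
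\[ 0\equiv D(x^3)\equiv x^2Dx=aux^*+(a\lambda+cu)\omega\equiv(a\lambda+cu)\omega .\]
The other assertions are the mirror images of these.
\end{proof}

\begin{lemma}\label{lem:existence}
If $a\lambda=c$, $b\mu=0$ and $k(\lambda+\mu)=0$, then there is a derivation with
\[ Dx=1+\lambda x+\kappa ab\,yx,\qquad Dy=\mu y+b\,x(yx)^{k-2}+d(xy)^{k-1}.\]
\end{lemma}

\begin{proof}
Put $w=(xy)^{k-1}+(yx)^{k-1}$. We claim that
\[ D(x^2)=\kappa ab\,y^*,\quad D(y^2)=bw+dx^*,\quad Dx^*=\lambda x^*+\kappa by^*,\quad Dy^*=w+\mu y^*.\]
The first two formulas are immediate. For the last two, suppose first that $k\geq3$. The last two terms of $Dy$ contribute elements of $J^{4k-5}=0$. The terms $\lambda x$ and $\mu y$ multiply $x^*$ by $(k-1)\lambda+k\mu=\lambda$, and likewise $y^*$ by $\mu$. The term $1$ deletes a letter $x$, which gives $0$ unless that letter is at an end. If $k=2$, then
\begin{align*}
D(yxy)&=(\mu x^*+d\omega)+(y^2+\lambda x^*)+\mu x^*,\\
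D(xyx)&=(yx+\lambda y^*+ab\omega)+(\mu y^*+bx^3)+(xy+\lambda y^*),
\end{align*}
and the claim follows again.

Consequently $(xy)^k=xx^*$ and $(yx)^k=x^*x$ are both sent to $x^*$. The first two relations in \eqref{eq:local} are respected because $a\lambda=c$ and $b\mu=0$. Finally, $D(\omega x)=x^*x+\omega=0$ and $D(\omega y)=x^*y=0$.
\end{proof}

\begin{prp}\label{prop:n}
If $k\geq3$, or if $b=0$ and $d\neq0$, then $n(A)$ is the number of zero entries of $(c,d)$.
\end{prp}

\begin{proof}
Lemma \ref{lem:constraints} shows that $\nu=\sigma=0$ for every $D$; in the second case this is because $dv=b\mu=0$. So $D^2\in\Der_0$ if and only if $\lambda u=\mu v=0$. For such a $D$, if $c\neq0$ then $cu^2=a\lambda u=0$, so $u=0$. Likewise $v=0$ if $d\neq0$. Conversely, if $c=0$, Lemma \ref{lem:existence} with $\lambda=\mu=0$ gives such a $D$ with $(u,v)=(1,0)$. If $d=0$, its mirror image gives one with $(u,v)=(0,1)$.
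\end{proof}

When $k=2$ and $a=1$, we use the squaring map as well. Here $\oJ$ is spanned by $x,y,xy,\omega$, whose squares in $H$ are $c\omega,d\omega,\omega,0$. So $\Ker F$ is spanned by $\omega$ and
\[ \hat x=x+\sqrt c\,xy,\qquad \hat y=y+\sqrt d\,xy .\]
Let $\varepsilon\colon H\to K$ be the constant term. For $h\in\Ker F$ and derivations $D,D'$, put
\[ \ell_h(D)=\varepsilon(Dh),\qquad \Phi_h(D,D')=\varepsilon(DD'h).\]
Since $\Ker\varepsilon=\oJ$, Proposition \ref{prop:inv} shows that these forms are invariant up to a non-zero scalar. They vanish for $h=\omega$, and $\ell_{\hat x}=u$, $\ell_{\hat y}=v$. Denote the coefficients of $D'$ by primes. The values of $\varepsilon DD'$ on $x$, $y$ and $xy$ are $u\lambda'+v\nu'$, $u\sigma'+v\mu'$ and $uv'+vu'$. Lemma \ref{lem:constraints} therefore gives
\begin{equation}\label{eq:forms}
\Phi_{\hat x}=(\sqrt c\,u+v)(\sqrt c\,u'+v'),\qquad
\Phi_{\hat y}=\begin{cases}v\mu'&\text{if }b=d=0,\\ (u+\sqrt d\,v)(u'+\sqrt d\,v')&\text{if }b=1.\end{cases}
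\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:SD1}]
Let $(a,b)=(1,0)$. Lemma \ref{lem:existence} with $\lambda=\mu=c$ gives a derivation with $(u,v)=(1,0)$. If $d=0$, its mirror image with $\lambda=\mu=0$ gives one with $(u,v)=(0,1)$. If $d\neq0$, then $v=0$ for every derivation, by Lemma \ref{lem:constraints}. So $r(A)=2$ exactly when $d=0$. By Proposition \ref{prop:n}, $n(A)$ then decides whether $c=0$, unless $k=2$ and $d=0$.

In that case, we claim that $c=0$ if and only if some $D\notin\Der_0$ satisfies $\Phi_h(D,-)=0$ for all $h\in\Ker F$. If $c=0$, take any $D$ with $(u,v)=(1,0)$ and apply \eqref{eq:forms}. Conversely, let $D$ have this property. The assignment $D'x=0$, $D'y=y$ defines a derivation, and $\Phi_{\hat y}(D,D')=v$. Hence $v=0$ and $u\neq0$, and $0=\Phi_{\hat x}(D,D)=cu^2$ gives $c=0$.
\end{proof}

\subsection{Algebras with two simple modules}

Let $\Lambda$ be one of the algebras with relations \eqref{eq:two}. From these relations and $\alpha^2\beta=\gamma\alpha^2=0$ we get
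\begin{equation}\label{eq:zero}
\alpha\beta\eta=\eta\gamma\alpha=\alpha\beta\gamma\beta=\gamma\beta\gamma\alpha=\beta\eta^2=\eta^2\gamma=\alpha^*\beta=\gamma\alpha^*=0 .
\end{equation}

\begin{lemma}\label{lem:structure}
\begin{enumerate}[(a)]
\item The elements $\alpha$, $t^i$ $(1\leq i<k)$, $\eta^j$ $(1\leq j<s)$ and $\omega\equiv\omega'$ form a basis of $\oJ$. We have $\alpha^*\equiv b\eta^{s-1}$ if $k=1$, and $\alpha^*\equiv0$ otherwise.
\item The ideal $J(Z)$ of $Z$ is generated by $\alpha^*$, $\omega$, $\omega'$,
\[ z=t+\beta\gamma\alpha+\gamma\alpha\beta\quad\text{and}\quad\zeta=\eta+bt^{k-1}\alpha.\]
\item If $ab=0$, then $W=J(Z)\oJ$ is spanned by $\omega$ and the $t^i$, $\eta^j$ with $i,j\geq2$. It contains the classes of all cycles of length at least $4$.
\item If $\car K=2$ and $ks$ is odd, then $F(\oJ)$ has dimension $(k+s)/2$ if $c\neq0$, and $(k+s)/2-1$ if $c=0$.
\end{enumerate}
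\end{lemma}

\begin{proof}
(a) Consider a cycle that is non-zero in $H$. If it involves $\alpha$ and another arrow, rotate it to begin with $\alpha\beta$. By \eqref{eq:zero} and $\gamma\alpha^2=0$, it must continue with $\gamma,\alpha,\beta,\dots$, so it is a power of $t$. Otherwise it is a power of $\alpha$ or, up to rotation, a product of factors $\eta$ and $\gamma\beta=b\eta^{s-1}$. This gives the formulas for $\alpha^*$ and shows that the listed elements span $\oJ$. They form a basis because $\dim\oJ=\dim Z-2=k+s$.

(b) By \eqref{eq:two} and \eqref{eq:zero}, these elements commute with the arrows. The $k+s+2$ elements $1,\alpha^*,\omega,\omega'$, $z^i$ $(1\leq i<k)$ and $\zeta^j$ $(1\leq j<s)$ are linearly independent, so they span $Z$.

(c) The stated span lies in $W$, since $\alpha^*\alpha=\omega$, $zt^i=t^{i+1}$ and $\zeta\eta^j=\eta^{j+1}$. It contains the cycles of length at least $4$, by the description in (a) and $\alpha^4=0$. Conversely, the product of a generator from (b) and a basis element from (a) is a combination of such cycles, of $\omega$, and of powers $\eta^j$ with $j\geq2$. Here we use $b\alpha^2=bc\omega$ when $k=1$.

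(d) The image is spanned by the $t^{2i}$ with $0<2i<k$, the $\eta^{2j}$ with $0<2j<s$, and $\alpha^2$. Modulo the former elements, $\alpha^2$ is equal to $c\omega$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\car K=2$. If $b=0$ or $k\geq2$, then $n(\Lambda)=1$ for $c=0$ and $n(\Lambda)=0$ for $c\neq0$. Moreover, $r(SD(2\B)_1^{k,s}(c))=1$ for all $c$, and $r(SD(2\B)_2^{k,s}(c))=0$ for $c\neq0$.
\end{lemma}

\begin{proof}
Write $D\alpha\in ue_1+\lambda\alpha+J^2$. We always have $D\beta,D\gamma\in J$. If $u=0$, then $\beta D\eta=bD\gamma^*-(D\beta)\eta\in J^2$, so $D\eta\in J$. Hence $D\in\Der_0$ if and only if $u=0$, and $D^2\in\Der_0$ if and only if $\lambda u=0$.

In all the cases of the statement, $a\alpha^*\equiv0$. So if $c\neq0$, then $\omega\equiv c^{-1}\alpha^2$ and
\[ 0\equiv aD\omega=D(\alpha^3)\equiv\alpha^2D\alpha\equiv(a\lambda+cu)\omega .\]
Thus $\lambda u=0$ forces $u=0$, and so does $a=0$. It remains to construct a derivation with $u=1$ and $\lambda=c$ in the following two cases.

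If $b=0$, put $D\alpha=e_1+c\alpha$, $D\beta=c\beta$ and $D\gamma=D\eta=0$. Deleting an interior $\alpha$ from a path along $\alpha\beta\gamma$ gives $0$, as $\gamma\beta=0$. The terms in $c$ count the letters $\alpha$ and $\beta$ of a path. Hence $D\alpha^*=c\alpha^*$, both $t^k$ and $(\beta\gamma\alpha)^k$ are sent to $\alpha^*$, and $\alpha^2$, $\eta^s$, $(\gamma\alpha\beta)^k$, $\gamma\beta$, $\beta\eta$, $\eta\gamma$ are sent to $0$. All relations are respected.

If $b=1$, $k\geq2$ and $c=0$, put $D\alpha=e_1$, $D\gamma=0$ and $D\eta=(\gamma\alpha\beta)^{k-1}$. Put $D\beta=t^{k-2}\alpha\beta$ if $s=2$, and $D\beta=0$ otherwise. By \eqref{eq:zero}, we have $\eta D\eta=(D\eta)\eta=(D\beta)\eta=0$ and $\alpha D\beta=0$. Deleting an interior $\alpha$ from $\gamma^*$ or $\beta^*$ also gives $0$. Hence
\[ D(\beta\eta)=\beta D\eta=D\gamma^*,\qquad D(\eta\gamma)=(D\eta)\gamma=D\beta^*,\qquad D(\gamma\beta)=D(\eta^{s-1}),\]
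the last two terms being $D\eta$ if $s=2$ and $0$ otherwise. The paths $\alpha^2$, $\alpha^2\beta$, $\gamma\alpha^2$, $\beta\eta^2$ and $\eta^2\gamma$ are sent to $0$. Finally, if $a\neq0$ then $s\geq3$, and $D\alpha^*=0$ because each of its terms contains $\beta\gamma\beta=\beta\eta^{s-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SD2}(1)]
Lemma \ref{lem:loop} applies unless $i=2$ and $k=k'=1$. In that case $s\geq3$ and $\zeta=\alpha+\eta$. By Lemma \ref{lem:structure}, the subspace of $\oJ$ killed by $J(Z)^2$ is spanned by $\alpha$, $\eta^{s-1}$ and $\omega$. Its image under $F$ is $Kc\omega$, so Proposition \ref{prop:inv} shows that the vanishing of $c$ is invariant.
\end{proof}

We now compare the two semi-dihedral families, in any characteristic. As $H$ is dual to the local algebra $Z$, its socle as a $Z$-module is the line $K\omega$. A derivation $D\in\Der_0$ preserves $J(Z)$, and hence $W$ and $K\omega$. Let $\delta(D)$ be its eigenvalue on $K\omega$.

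The space $\oJ/W$ has basis $\alpha,t,\eta$, with $t$ omitted if $k=1$ and $\eta$ omitted if $s=1$. The omitted element is then congruent to $\omega$. Define the \emph{spectrum} of $D$ to be the multiset of its eigenvalues on $\oJ/W$, together with $\delta(D)$ if $1\in\{k,s\}$. It has three elements. Derivations that correspond under Proposition \ref{prop:inv} have the same $\delta$ and the same spectrum.

\begin{lemma}\label{lem:weights}
If $\Lambda=SD(2\B)_2^{k,s}(c)$ and $D\in\Der_0$, then the spectrum of $D$ has the form $\{\lambda,p,q\}$ with
\[ \delta(D)=kp=sq=p+q-\lambda .\]
\end{lemma}

\begin{proof}
Let $\lambda,w,w',q$ be the coefficients of $\alpha,\beta,\gamma,\eta$ in $D\alpha,D\beta,D\gamma,D\eta$ respectively, and put $p=\lambda+w+w'$. By \eqref{eq:zero},
\[ \alpha^*D\alpha=\lambda\omega,\qquad \beta^*D\beta=w\omega',\qquad \gamma^*D\gamma=w'\omega,\qquad \eta^{s-1}D\eta=q\omega' .\]
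Apply \eqref{eq:cyclic} to the three expressions $t^k$, $\eta^s$ and $\beta\eta\gamma$ for the class of $\omega$. This gives $\delta(D)=kp=sq=w+q+w'$, as required.

Since $Dt\in pt+J^4$, in $\oJ/W$ we have $Dt=pt$, $D\eta\in q\eta+Kt$ and $D\alpha\in\lambda\alpha+K\eta+Kt$. So the spectrum is $\{\lambda,p,q\}$; note that $p=\delta(D)$ if $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SD2}(2)]
Let $A=SD(2\B)_1^{k,s}(c)$ and $B=SD(2\B)_2^{k',s'}(c')$, with $A\sim B$. If $\car K\neq2$, replacing $\alpha$ by $\alpha-\frac c2\alpha^*$ in $A$ reduces us to $c=0$. If $\car K=2$ and $ks$ is odd, then $c$ and $c'$ are both zero or both non-zero, by Lemma \ref{lem:structure}(d). The second possibility would give $r(A)\neq r(B)$ by Lemma \ref{lem:loop}, so $c=c'=0$. We may therefore assume that $c=0$, unless $\car K=2$ and $ks$ is even.

Let $\lambda,p,q\in K$ satisfy $3\lambda=kp=sq$ and $c\lambda=0$. The relations of $A$ are homogeneous when $\alpha,\beta,\gamma,\eta$ have weights $\lambda,p-\lambda,0,q$. Multiplying each path by its weight is thus a derivation in $\Der_0$, with $\delta=3\lambda$ and spectrum $\{\lambda,p,q\}$. Write $\{\lambda',p',q'\}$ for the spectrum of a corresponding derivation of $B$, as in Lemma \ref{lem:weights}.

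If $3$, $k$ or $s$ is zero in $K$, take $(\lambda,p,q)=(1,0,0)$, $(0,1,0)$ or $(0,0,1)$ respectively. Then $\delta=0$, so $\lambda'=p'+q'$. This is impossible when exactly one of the three numbers is non-zero. Hence $3ks\neq0$ in $K$, and in particular $c=0$.

Now take $(\lambda,p,q)=(\frac13,\frac1k,\frac1s)$. Then $\delta=1$, so $\{p',q'\}=\{\frac1k,\frac1s\}$ and therefore $\lambda'=\frac13$. Lemma \ref{lem:weights} gives $1=\frac1k+\frac1s-\frac13$, that is, $4ks=3(k+s)$.
\end{proof}

\section{Algebras of quaternion type}\label{sec:Q}

\subsection{Local algebras}

\begin{proof}[Proof of Theorem \ref{thm:Q1}]
For $k\geq3$ this is Proposition \ref{prop:n}. Let $k=2$. Lemma \ref{lem:existence} with $(\lambda,\mu)=(c,0)$, together with its mirror image, shows that $(u,v)$ takes all values in $K^2$. By \eqref{eq:forms}, each $\Phi_h$ is a bilinear form on $\Der A/\Der_0=K^2$. For $h=\xi\hat x+\theta\hat y$, its determinant is $\xi\theta(1+cd)$.

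If $cd=1$, all the $\Phi_h$ are degenerate, and neither $c$ nor $d$ is zero. Otherwise, the degenerate forms single out the two lines spanned by $\hat x$ and $\hat y$ in $\Ker F/K\omega$. The kernel of $\Phi_{\hat x}$ is given by $v=\sqrt c\,u$, so it equals the kernel of $\ell_{\hat y}=v$ exactly when $c=0$. Likewise $\Ker\Phi_{\hat y}=\Ker\ell_{\hat x}$ exactly when $d=0$. The number of zero entries of $(c,d)$ is therefore invariant.
\end{proof}

\subsection{Algebras with two simple modules}

\begin{proof}[Proof of Theorem \ref{thm:Q2}]
If $k\geq2$, apply Lemma \ref{lem:loop}. If $k=1$ and $s$ is odd, apply Lemma \ref{lem:structure}(d).

Suppose that $k=1$ and $s$ is even. Put $\epsilon=c/a$, $\gamma'=\gamma+\epsilon\gamma\alpha$ and $\eta'=\eta+\epsilon\eta^2$. Since $s-1$ is odd,
\[ \gamma'\beta=\eta^{s-1}+\epsilon\eta^s=(\eta')^{s-1}.\]
By \eqref{eq:two} and \eqref{eq:zero}, we also have
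\[ \alpha^2=a\beta\gamma',\qquad\beta\eta'=\alpha\beta,\qquad\eta'\gamma'=\gamma\alpha=\gamma'\alpha,\qquad\alpha^2\beta=\gamma'\alpha^2=0 .\]
So $\alpha,\beta,\gamma',\eta'$ generate $Q(2\B)_1^{1,s}(a,c)$ and satisfy the relations of $Q(2\B)_1^{1,s}(a,0)$. The two algebras have the same dimension, so they are isomorphic.
\end{proof}

\begin{rmk}
For $k=1$ and $s$ even, the proof of \cite[Theorem 7]{Z} places a non-zero combination of $\alpha$ and $\eta^{s/2}$ in $\Ker F$ when $c\neq0$. The term $a\eta^{s-1}$ in the class of $\alpha^2$ prevents this, which accounts for the discrepancy.
\end{rmk}

\end{document}
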